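\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}

\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\qi}{q_{\mathrm{init}}}
\newcommand{\qf}{q_{\mathrm{fin}}}
\newcommand{\unk}{\mathord{?}}

\title{Regular Expression Matching in $O(n + nm/\log^2 n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{regular expression matching}: given a regular expression $R$ of
size~$m$ and a text of length~$n$, we must find the positions of the text at
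which a match of~$R$ ends. The textbook algorithm takes time $O(nm)$. The best
known bound, due to Bille and Thorup (2009), saves a factor of about
$\log^{3/2} n$. This is less than the factor $\log^2 n$ that has been known
since 1980 for the edit distance of two strings.

Our first contribution closes this gap. We give a deterministic algorithm that
runs in time $O(n + nm/\log^2 n)$ on the word RAM, over any integer alphabet.

Our second contribution concerns \emph{approximate} matching. We compute the
edit distance between the text and the language of~$R$ in time
$O(n + nm(\log\log n)^2/\log^2 n)$, however large this distance is. The
previous bounds were $O(nm)$ in general, and about $nm\log(d+2)/\log n$ when at
most $d$ errors are allowed. Both algorithms use space $O(n+mn^\eta)$, for any
fixed $\eta>0$. They apply to the parse tree of~$R$ the recursive clustering
with which Amarilli, Barloy, Jachiet, and Paperman maintain tree languages
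under relabelings.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\emph{Regular expressions} are the standard way to describe patterns in text,
and matching them is a basic task in compilers, databases, and search tools.
Given an expression $R$ of size~$m$ and a text $w$ of length~$n$, we want to
know whether $w$ belongs to the language of~$R$, or more generally where the
matches of~$R$ in~$w$ end. In the \emph{approximate} version of the problem, we
want the least number of insertions, deletions, and substitutions of letters
needed to obtain a match. This paper is about the worst-case time complexity of
these two problems in the RAM model with logarithmic word size, when both $R$
and~$w$ are part of the input.

Thompson's algorithm~\cite{thompson} solves exact matching in time $O(nm)$, and
Galil~\cite{galil} asked in 1985 whether one can do better.
Myers~\cite{myers} saved a factor $\log n$ by cutting the parse tree of~$R$
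into pieces of logarithmic size and tabulating the effect of one letter on each
piece; see also~\cite{bf}. Bille and Thorup~\cite{bt} then processed several
letters per table lookup and reached time
$O(nm\log\log n/\log^{3/2} n + n + m)$. To our knowledge, this bound has not
been improved since 2009, although there are faster algorithms for restricted
expressions~\cite{bt10,schepper} and for inputs where few states are
active~\cite{bg}. For approximate matching, Myers and Miller~\cite{mm} gave an
$O(nm)$ algorithm. When at most $d$ errors are allowed, the main term can be
lowered to $O(nm\log(d+2)/\log n)$~\cite{wmm,bf}, which saves nothing when $d$
is polynomial in~$n$.

Conditional lower bounds explain why progress is measured in logarithmic
factors. A strongly subquadratic algorithm would refute the Strong Exponential
Time Hypothesis~\cite{bi}, and saving a large enough constant power of $\log n$
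would already give new algorithms for formula satisfiability~\cite{ab}. The
benchmark for such problems is the edit distance of two strings. There, Masek
and Paterson~\cite{mp} save a factor $\log^2 n$ on constant-size alphabets, and
Grabowski~\cite{grabowski} saves $\log^2 n/\log\log n$ in general.

This leaves open whether two logarithmic factors can also be saved for regular
expressions. Our first contribution is a positive answer: exact matching can be
solved deterministically in time $O(n+nm/\log^2 n)$, with no dependence on the
size of the alphabet. The obstacle is that, within a block of $\ell$ letters, a
run may enter and leave a subexpression many times. The effect of the
subexpression is thus a matrix of about $\ell^2$ bits, and passing this matrix
to a table, as in~\cite{bt}, forces $\ell = O(\sqrt{\log n})$. However, the
matrix depends only on~$R$ and on the block. On a small alphabet, we can
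therefore build the matrices into tables made for each possible block. On a
large alphabet, there are too many blocks for this.

We get around this with the method that Amarilli, Barloy, Jachiet, and
Paperman~\cite{abjp} use for a different problem, namely, maintaining the
membership of a tree to a regular tree language under relabelings. They cut the
tree into clusters with holes that fit in a memory word, handle clusters by
tabulation, and recurse on the tree of clusters, so that a relabeling affects
one cluster per level. We see a block of text as a labeling of the parse tree,
where each leaf receives the positions at which its letter occurs. Two blocks
that differ only on letters that are rare in~$R$ then differ by few
relabelings. So we tabulate the blocks over frequent letters, and we repair the
few clusters affected by the other letters. The recursion serves a second time
to avoid losing a factor $\log\log n$: we cut the text at letters that label few
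leaves, which lets us handle clusters of high levels with a single lookup.

Our second contribution is an algorithm for approximate matching that runs in
time $O(n+nm(\log\log n)^2/\log^2 n)$, where one factor $\log\log n$ disappears
on constant-size alphabets. This improves the main term of~\cite{wmm,bf} for
every~$d$, and it is the first $o(nm)$ bound that we know of for an unrestricted
number of errors. The edit distance of two strings is the special case where
$R$ is a single word, and our bounds are within a factor $\log\log n$ of those
of~\cite{mp,grabowski} for that case.

The price of both results is space: we use $O(n+mn^\eta)$ words, for any fixed
$\eta>0$. This is linear when $m\leq n^{1-\eta}$, whereas the algorithm
of~\cite{bt} uses linear space for all~$m$.

Several other ingredients are borrowed. Hierarchies of clusters go back to
topology trees~\cite{frederickson} and tree contraction~\cite{mr}. Processing a
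block by one upward and one downward pass is the scheme of~\cite{bt}.
Precomputing the effect of all short words was used for hidden Markov
models~\cite{lmwz}, and separating frequent from rare letters is classical in
string matching~\cite{abrahamson}. We credit further tools where we use them.

\paragraph*{Paper structure.}
Section~\ref{sec:prelim} defines the problems. Section~\ref{sec:clusters}
presents the hierarchy of clusters shared by both algorithms. We solve exact
matching in Section~\ref{sec:exact} and approximate matching in
Section~\ref{sec:approx}, and we list open questions in
Section~\ref{sec:conclusion}. Every proof that is only sketched in the main text
is given in full in the appendix.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Regular expressions and matching problems.}
We identify a \emph{regular expression} $R$ with its parse tree. A leaf is
labeled by a letter or by the empty word~$\epsilon$. An internal node is a union
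or a concatenation, with two children, or a star, with one child. The
\emph{size} $m$ of~$R$ is its number of nodes, and $L(R)$ is its language. The
\emph{text} is a word $w=w_1\cdots w_n$ with $n\geq 2$.

\emph{Exact matching} asks to decide, for every $0\leq i\leq n$, whether
$w_1\cdots w_i\in L(R)$. \emph{Approximate matching} asks to compute, for
every~$i$, the least edit distance between $w_1\cdots w_i$ and a word of~$L(R)$,
where each insertion, deletion, and substitution costs~$1$. These definitions
also cover matches that may start anywhere in the text. Indeed, we can rename
all letters absent from~$R$ to one fresh letter, which leaves an alphabet
$\Sigma$ of at most $m+1$ letters, and then replace $R$ by the expression
$\Sigma^*R$ of size $O(m)$.

\paragraph*{Model of computation.}
We use the unit-cost RAM with words of $\Theta(\log(n+m))$ bits. Letters are
integers that fit in a word, so radix sort lets us rename them to consecutive
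integers in time $O(n+m)$. Logarithms are in base~$2$, and we write
$\lambda=\lfloor\log n\rfloor$. We fix the constant $\eta$ of the space bound,
with $0<\eta\leq 1/2$ without loss of generality, so that
$mn^\eta=O(nm/\log^2 n)$. We assume that $n$ exceeds a suitable constant
depending on~$\eta$, as otherwise the $O(nm)$ algorithms already meet our bounds.

\paragraph*{Thompson's automaton.}
The automaton of~$R$~\cite{thompson} has two states $\inn(v)$ and $\out(v)$ for
each node~$v$; we write $Q$ for the set of states. Each transition is
\emph{owned} by a node. A leaf $v$ owns the transition $\inn(v)\to\out(v)$,
which carries its label. An internal node $v$ with children $y$ and~$z$, or with
only child~$y$, owns the following $\epsilon$-transitions:
\begin{itemize}
\item for a union: $\inn(v)\to\inn(y)$, $\inn(v)\to\inn(z)$,
  $\out(y)\to\out(v)$, $\out(z)\to\out(v)$;
\item for a concatenation: $\inn(v)\to\inn(y)$, $\out(y)\to\inn(z)$,
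  $\out(z)\to\out(v)$;
\item for a star: $\inn(v)\to\inn(y)$, $\out(y)\to\inn(y)$,
  $\out(y)\to\out(v)$, $\inn(v)\to\out(v)$.
\end{itemize}
Let $\qi$ and $\qf$ be the states $\inn(v)$ and $\out(v)$ of the root~$v$. The
paths from $\qi$ to~$\qf$ spell exactly the words of~$L(R)$, and every state is
reachable from~$\qi$. We say that a node \emph{touches} its own two states and
those of its children. Thus, a node touches both ends of every transition that
it owns.

\section{Hierarchies of Clusters}
\label{sec:clusters}

Both of our algorithms cut the text into blocks, and solve for each block a
shortest path problem in a graph made of copies of the automaton. This section
explains how such a problem decomposes along a recursive clustering of~$R$.

\paragraph*{Clusters and clusterings.}
We use the saturated clusterings of~\cite{abjp}, in a variant suited to trees
whose nodes have at most two children.

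\begin{definition}
Let $T$ be a rooted tree whose nodes have at most two children, and let $C$ be a
nonempty connected set of nodes. The \emph{top} of~$C$ is its node closest to
the root. A \emph{hole} of~$C$ is a node outside~$C$ whose parent is in~$C$. We
call $C$ a \emph{cluster} if it has at most two holes.

A \emph{$k$-clustering} is a partition of~$T$ into clusters of at most $k$
nodes. Contracting each cluster gives the \emph{tree of clusters}, whose nodes
again have at most two children. The clustering is \emph{saturated} if merging a
cluster with its parent never gives a $k$-clustering.
\end{definition}

\begin{claim}
\label{clm:saturated}
A saturated $k$-clustering of a tree with $N$ nodes can be computed in time
$O(N)$. It has at most $2+6N/k$ clusters, and only one if $N\leq k$.
\end{claim}

\begin{proofsketch}
We merge clusters greedily. At least half of the final clusters have at most one
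hole, and only the size limit can keep such a cluster apart from its parent.
\end{proofsketch}

We now apply the claim recursively:

\begin{definition}
A \emph{$k$-hierarchy} of~$R$ is a sequence of \emph{levels}. Level~$0$ is a
saturated $k$-clustering of~$R$, whose members are the \emph{base} clusters. As
long as level~$j$ has several clusters, level~$j+1$ is a saturated
$24$-clustering of the tree of clusters of level~$j$. The only cluster of the
last level is the \emph{root cluster}. A cluster of level $j+1$ consists of at
most $24$ clusters of level~$j$, called its \emph{parts}, and we also see it as
the set of nodes of~$R$ that they contain.
\end{definition}

\begin{proposition}
\label{prp:hierarchy}
A $k$-hierarchy can be computed in time $O(m)$, and each of its members is a
cluster of~$R$. It has $N_0\leq\min(m,\,2+6m/k)$ base clusters and at most
$2N_0$ clusters in total. For any real $z\geq 0$, a family containing at most
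$z$ clusters of each level has at most $4\sqrt{zN_0}$ members.
\end{proposition}

\begin{proofsketch}
By Claim~\ref{clm:saturated}, level $j$ has at most $N_0/2^j$ clusters, and all
bounds follow by summing geometric series.
\end{proofsketch}

\paragraph*{Summaries of clusters.}
The graphs that we associate to blocks have the following form:

\begin{definition}
A \emph{layered graph} $\Gamma$ of height~$\ell$ is a directed graph, possibly
with parallel edges, whose vertices are a \emph{source}~$s$ and the pairs
$(q,t)$ with $q\in Q$ and $0\leq t\leq\ell$. We call $t$ the \emph{layer}
of~$(q,t)$. No edge enters~$s$ or goes to an earlier layer. Each edge has a
nonnegative integer \emph{length}, and an \emph{owner}, which is a node of~$R$
touching the states of its ends other than~$s$.

For a cluster~$C$, the graph $\Gamma_C$ consists of~$s$, of the vertices whose
state is touched by a node of~$C$, and of the edges owned by nodes of~$C$. The
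\emph{boundary states} of~$C$ are the at most six states of its top and of its
holes. Their copies in all layers are the \emph{boundary vertices} of~$C$.
\end{definition}

We summarize a cluster by distances to its boundary vertices:

\begin{definition}
Given a layered graph~$\Gamma$ and a cluster~$C$ of the hierarchy, we write:
\begin{itemize}
\item $M_C$ for the matrix of distances in~$\Gamma_C$ between the boundary
  vertices of~$C$;
\item $U_C$ for the vector of distances in~$\Gamma_C$ from $s$ to these
  vertices;
\item $A_C$ for the vector of distances in~$\Gamma$ from $s$ to these vertices.
\end{itemize}
The \emph{local graph} $\Lambda_C$ of a base cluster is~$\Gamma_C$. For any
other cluster, the vertices of~$\Lambda_C$ are $s$ and the boundary vertices of
the parts of~$C$, and each finite entry of $M_{C'}$ or $U_{C'}$ for a part~$C'$
gives an edge of that length. We obtain $\Gamma_C^+$ and $\Lambda_C^+$ from
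$\Gamma_C$ and $\Lambda_C$ by adding in the same way an edge from~$s$ for each
finite entry of~$A_C$.
\end{definition}

Note that $M_C$ does not depend on the edges leaving~$s$. Note also that every
boundary vertex of~$C$ is a vertex of~$\Lambda_C$.

\begin{lemma}
\label{lem:local}
For every cluster $C$ of the hierarchy:
\begin{enumerate}
\item[(a)] the distances in~$\Lambda_C$ are equal to the corresponding distances
  in~$\Gamma_C$;
\item[(b)] the distances from~$s$ in $\Gamma_C^+$ and in~$\Lambda_C^+$ are equal
  to the corresponding distances in~$\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proofsketch}
A path can only enter or leave the edges owned by a cluster at a boundary vertex
of that cluster, and we cut paths at these vertices.
\end{proofsketch}

The lemma gives an evaluation scheme in two passes. The \emph{upward pass}
treats each cluster $C$ after its parts, and computes $M_C$ and~$U_C$
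from~$\Lambda_C$. At the root cluster we have $A_C=U_C$, and this vector
contains the distances to all vertices $(\qf,t)$. The \emph{downward pass} then
uses $\Lambda_C^+$ to compute $A_{C'}$ for the parts $C'$ of~$C$, or the
distances to all vertices of~$\Gamma_C$ if $C$ is a base cluster.

We will always have $k\leq\lambda$ and $\ell\leq\lambda$, so local graphs have
$O(\lambda^2)$ vertices. We can thus treat any one cluster in time
$O(\lambda^6)$ with the Floyd--Warshall algorithm. We call this the
\emph{direct method}. Our goal is to replace it with table lookups for almost
all clusters.

\paragraph*{Rare letters as relabelings.}
Our tables will only know about the letters that occur often in~$R$:

\begin{definition}
A letter is \emph{frequent} if it labels more than $m/\lambda^{16}$ leaves
of~$R$, and \emph{rare} otherwise. We write $f$ for the number of frequent
letters, so that $f<\lambda^{16}$. The \emph{skeleton} $\bar u$ of a word~$u$ is
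obtained by replacing each rare letter with a symbol~$\unk$ that labels no leaf.
A cluster is \emph{dirty} for~$u$ if it contains a leaf labeled by a rare letter
occurring in~$u$, and \emph{clean} otherwise.
\end{definition}

In a clean cluster, the letter of every leaf occurs at the same positions in~$u$
and in~$\bar u$. The parts of a clean cluster are clean. Finally, we can afford
the direct method on the dirty clusters:

\begin{claim}
\label{clm:dirty}
Given a word $u$ of length $r\geq 1$, we can mark its dirty clusters and spend
time $O(\lambda^6)$ on each of them in total time $O(r+rm/\lambda^2)$.
\end{claim}

\begin{proof}
At most $z=rm/\lambda^{16}$ leaves carry a rare letter of~$u$. We enumerate them
from lists of leaves prepared for each letter. From each of them, we climb the
hierarchy and mark clusters, stopping at a cluster that is already marked. Each
level has at most $z$ dirty clusters, so by Proposition~\ref{prp:hierarchy}
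there are at most $4\sqrt{zm}\leq 4rm/\lambda^8$ in total.
\end{proof}

\section{Exact Matching in $O(n+nm/\log^2 n)$}
\label{sec:exact}

With these tools in place, we can state our first result:

\begin{theorem}
\label{thm:exact}
For any fixed $\eta>0$, exact matching of a regular expression of size~$m$
against a text of length~$n$ can be solved deterministically in time
$O(n+nm/\log^2 n)$ and space $O(n+mn^\eta)$.
\end{theorem}

We use a $k$-hierarchy with $k=\lfloor\gamma\lambda\rfloor$, where
$0<\gamma\leq 1/2$ is a small constant depending on~$\eta$. The skeleton of a
block must be described by $O(k)$ bits, because it indexes a table. A block over
many different letters is therefore shorter than~$k$, and we cannot afford to
visit all clusters for it. However, such a block contains a letter that labels
few leaves, and right after that letter the configuration of the automaton is
described by few bits. We will cut the text at such letters.

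The proof has four steps. First, we define the layered graph of a block. Second,
we choose the blocks. Third, we build the tables. Fourth, we give the algorithm
and bound its running time.

\paragraph*{The graph of a block.}
Before anything else, we take a fresh letter~$\#$, replace $R$ by $\#R$, and set
$w_0=\#$. Let $S_i$ be the set of states reached from~$\qi$ by reading
$w_0\cdots w_i$. We must decide for each~$i$ whether $\qf\in S_i$.

As in Glushkov's construction~\cite{glushkov}, we describe $S_i$ by a set of
leaves. Let $P_i$ be the set of leaves $v$ labeled~$w_i$ such that
$\out(v)\in S_i$. Considering the last letter transition of a path, we see that
$S_i$ is the set of states reachable by $\epsilon$-transitions from the states
$\out(v)$ with $v\in P_i$. The set $P_0$ consists of the leaf labeled~$\#$. We
store $P_i$ as a packed bit vector, with one bit per leaf labeled~$w_i$, in
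left-to-right order. Each leaf knows its index in this order.

A \emph{block} is a factor $u=u_0\cdots u_\ell=w_i\cdots w_{i+\ell}$ with
$\ell\geq 1$. Its layered graph $\Gamma$ has the following edges, all of
length~$0$:
\begin{itemize}
\item $(p,t)\to(q,t)$ for each $\epsilon$-transition $p\to q$ and each~$t$, with
  the same owner as the transition;
\item $(\inn(v),t-1)\to(\out(v),t)$ for each $1\leq t\leq\ell$ and each leaf $v$
  labeled~$u_t$, owned by~$v$;
\item $s\to(\out(v),0)$ for each $v\in P_i$, owned by~$v$.
\end{itemize}
By induction on~$t$, the vertex $(q,t)$ is reachable from~$s$ iff
$q\in S_{i+t}$. All distances are $0$ or~$\infty$, so $U_C$ and $A_C$ take at
most $6(\ell+1)$ bits each. If $C$ is clean for~$u$, then $\Gamma_C$ is
determined by $\bar u$ and $P_i\cap C$, and $M_C$ is determined by~$\bar u$
alone.

\paragraph*{Choosing the blocks.}
For a frequent letter~$a$, let $\phi(a)$ be the number of leaves labeled~$a$
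divided by~$m$, and let $\phi(\unk)=0$. We sort these $f+1$ symbols by
decreasing value of~$\phi$, and we write $\rho(a)\geq 1$ for the rank of~$a$. We
encode $a$ by the Elias code~\cite{elias} of its rank, that is,
$\lfloor\log\rho(a)\rfloor$ zeros followed by $\rho(a)$ in binary. This code is
prefix-free. The \emph{weight} of~$a$ is the length
$c(a)=2\lfloor\log\rho(a)\rfloor+1$ of its codeword, and the weight of a
skeleton is the total weight of its symbols. As $c(a)=O(\log\lambda)$ and $n$ is
large, we have $c(a)\leq k/2$.

\begin{lemma}
\label{lem:cuts}
In time $O(n)$ we can find positions $0=i_0<i_1<\dots<i_g=n$ such that the
skeleton of each block $w_{i_{j-1}}\cdots w_{i_j}$ has weight at most $2k$, and
\[
  \sum_{j=0}^{g}\sqrt{\phi(\bar w_{i_j})}\;\leq\;2+\frac{6n}{k}.
\]
\end{lemma}

\begin{proof}
The values of~$\phi$ sum to at most~$1$, so $\phi(a)\leq 1/\rho(a)$. Since
$\rho(a)\geq 2^{(c(a)-1)/2}$, and since $x\,2^{-(x-1)/4}\leq 3$ for all
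$x\geq 1$, we get
\begin{equation}
\label{eq:weight}
  \sqrt{\phi(a)}\;\leq\;2^{-(c(a)-1)/4}\;\leq\;3/c(a).
\end{equation}
We split $\bar w_1\cdots\bar w_n$ from left to right into maximal \emph{windows}
of weight at most~$k$, and we let $g$ be their number. Every window but the last
has weight more than $k/2$. For $1\leq j<g$, we let $i_j$ be the position of a
symbol of largest weight in the $j$-th window. If this window has $r$ symbols,
then that weight is at least $k/(2r)$, so $\sqrt{\phi(\bar w_{i_j})}\leq 6r/k$
by~\eqref{eq:weight}. These terms sum to at most $6n/k$, and the terms for $j=0$
and $j=g$ are at most~$1$. Finally, the first block is covered by position~$0$
and the first window, and every other block is covered by two consecutive
windows.
\end{proof}

A skeleton of weight at most $2k$ has at most $2k$ symbols. It is identified by
an integer less than $2^{2k+1}$, namely, the digit~$1$ followed by its
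codewords.

\paragraph*{Tabulation.}
Call a cluster \emph{light} for a skeleton $\bar u_0\cdots\bar u_\ell$ if at
most $k$ of its leaves are labeled $\bar u_0$ or~$\bar u_\ell$, and \emph{heavy}
otherwise. Base clusters are light, and so are the parts of a light cluster. A
light cluster can be very large, but it reads and writes few bits, so we can
tabulate it as a whole:

\begin{proposition}
\label{prp:tabexact}
If $\gamma$ is small enough, we can build in time and space $O(mn^\eta)$ tables
with the following property. Let $u=w_i\cdots w_{i+\ell}$ be a block whose
skeleton has weight at most~$2k$, and let $C$ be a clean cluster. Given $\bar u$
and~$C$, we can get in time $O(1)$:
\begin{enumerate}
\item[(a)] a pointer to~$M_C$;
\item[(b)] if $C$ is not a base cluster: $U_C$ from the vectors $U_{C'}$ of its
  parts; and the vectors $A_{C'}$ of its parts from the same input and~$A_C$;
\item[(c)] if $C$ is light: $U_C$ from $P_i\cap C$; and $P_{i+\ell}\cap C$ from
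  the same input and~$A_C$.
\end{enumerate}
\end{proposition}

\begin{proofsketch}
By Lemma~\ref{lem:local}, each output is a function of $\bar u$, of~$C$, and of
the stated input. The skeleton and the input take $O(k)$ bits. The matrices are
not part of the input, as $\bar u$ and~$C$ determine them.
\end{proofsketch}

We also need fast access to $P_i\cap C$. A cluster is a subtree minus at most
two subtrees. Hence, among the leaves labeled by a letter~$a$, those of~$C$ form
at most three intervals. Using prefix counts, we store the ends of these
intervals for every frequent letter and every cluster, in time
$O(m\lambda^{16})$. We can then test in time $O(1)$ whether a cluster is light.
If $C$ is light and clean, we can read $P_i\cap C$ and write $P_{i+\ell}\cap C$
with $O(1)$ shifts and masks. Note that there is nothing to read if $u_0$ is
rare, and nothing to write if $u_\ell$ is rare, because $C$ is clean.

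\paragraph*{The algorithm.}
We build the hierarchy and the tables, and we process the blocks of
Lemma~\ref{lem:cuts} in order. Consider a block $u=w_i\cdots w_{i+\ell}$, and
suppose that we know~$P_i$. We compute the integer identifying~$\bar u$ and mark
the dirty clusters. Call a cluster \emph{open} if it is not a base cluster and
it is dirty or heavy. We \emph{visit} the root cluster and, recursively, the
parts of each visited open cluster. The visited clusters that are not open
partition the nodes of~$R$. We perform the upward and downward passes on the
visited clusters only, with three cases:
\begin{itemize}
\item A dirty cluster is treated by the direct method. If it has parts, their
  matrices come from item~(a) for the clean ones, and were computed earlier in
  the upward pass for the dirty ones. If it is a base cluster, it reads its bits
  of~$P_i$ and writes its bits of~$P_{i+\ell}$ one at a time.
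\item A clean open cluster is treated by item~(b).
\item A clean cluster that is not open is light, and is treated by item~(c).
\end{itemize}
By Lemma~\ref{lem:local} and Proposition~\ref{prp:tabexact}, all computed
vectors are correct, and every bit of $P_{i+\ell}$ is written correctly. The
vector of the root cluster tells us whether $\qf\in S_{i+t}$ for each
$0\leq t\leq\ell$. We then erase the marks and move to the next block.

Let us bound the running time. We visit at most $1+24(d+h)$ clusters, where $d$
and $h$ are the numbers of dirty and heavy clusters. Each level has at most
$(\phi(\bar u_0)+\phi(\bar u_\ell))\,m/k$ heavy clusters. If there is one at
all, then $m>k$, so $N_0\leq 8m/k$. Proposition~\ref{prp:hierarchy} then gives
\[
  h\;\leq\;\frac{12m}{k}\left(\sqrt{\phi(\bar u_0)}+\sqrt{\phi(\bar u_\ell)}\right).
\]
Each clean cluster takes time $O(1)$, so by Claim~\ref{clm:dirty} the block
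takes time $O(\ell+\ell m/\lambda^2+h)$. The values $\ell$ sum to~$n$ over all
blocks, and each position $i_j$ is an end of at most two blocks. By
Lemma~\ref{lem:cuts}, the total time is
\[
  O\!\left(n+\frac{nm}{\lambda^2}+\frac{m}{k}\Big(2+\frac{6n}{k}\Big)\right)
  \;=\;O\!\left(n+\frac{nm}{\log^2 n}\right).
\]
The preprocessing takes time and space $O(n+mn^\eta)$, and the passes need only
$\lambda^{O(1)}$ words per cluster. This proves Theorem~\ref{thm:exact}.

\section{Approximate Matching in $O(n+nm(\log\log n)^2/\log^2 n)$}
\label{sec:approx}

The previous section only used layered graphs for reachability. We now use
their lengths to compute edit distances:

\begin{theorem}
\label{thm:approx}
For any fixed $\eta>0$, approximate matching of a regular expression of size~$m$
against a text of length~$n$ can be solved deterministically in time
$O(n+nm(\log\log n)^2/\log^2 n)$ and space $O(n+mn^\eta)$. If the expression
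uses $O(1)$ distinct letters, then the time is $O(n+nm\log\log n/\log^2 n)$.
\end{theorem}

The new difficulty is that distances are large numbers. For two strings,
neighboring entries of the dynamic programming table differ by at most~$1$,
which is how they are packed in~\cite{mp}. For a regular expression this remains
true along the text, but not along the automaton: the two branches of a union
can carry very different values. We will store distances relative to a recent
snapshot, and show that large gaps in the snapshot can be ignored for a while.

For a small constant $0<\gamma\leq 1/2$ depending on~$\eta$, we set
\[
  k=\left\lfloor\frac{\gamma\lambda}{\log\lambda}\right\rfloor,\qquad
  \ell=\left\lfloor\frac{\gamma\lambda}{\log(f+2)}\right\rfloor,\qquad
  E=\ell\lambda.
\]
We use a $k$-hierarchy of~$R$. This time, we cut the text into disjoint
\emph{blocks} of $\ell$ letters, and we group them into \emph{epochs} of $E$
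letters. We pad the text to complete the last epoch, which does not affect the
answers for the original prefixes.

\paragraph*{The graph of a block.}
Let $D_i(q)$ be the least edit distance between $w_1\cdots w_i$ and a word
spelled by a path from $\qi$ to~$q$. It is finite, and we must output $D_i(\qf)$
for all~$i$. The vector $D_0$ is computed in time $O(m)$ by a shortest path
search with lengths $0$ and~$1$.

For a block $u=u_1\cdots u_\ell=w_{i+1}\cdots w_{i+\ell}$, we use the alignment
graph of Myers and Miller~\cite{mm}. It is the layered graph $\Gamma$ where each
node $v$ owns the following edges, for all~$t$:
\begin{itemize}
\item for each state $q$ touched by~$v$, an edge $s\to(q,0)$ of length $D_i(q)$,
  and \emph{vertical} edges $(q,t-1)\to(q,t)$ of length~$1$;
\item for each transition $p\to q$ owned by~$v$, \emph{horizontal} edges
  $(p,t)\to(q,t)$, of length $0$ for an $\epsilon$-transition and $1$ for a
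  letter transition;
\item if $v$ is a leaf labeled by a letter~$a$, \emph{diagonal} edges
  $(\inn(v),t-1)\to(\out(v),t)$, of length $0$ if $a=u_t$ and $1$ otherwise.
\end{itemize}
For a cluster~$C$, let $\delta_C(p,q)$ be the least number of letters on a path
from $p$ to~$q$ that uses only transitions owned by nodes of~$C$. For boundary
states, this is the entry of~$M_C$ from $(p,0)$ to~$(q,0)$, whatever the block.

\begin{claim}
\label{clm:align}
For every cluster~$C$:
\begin{enumerate}
\item[(a)] the distance from $s$ to $(q,t)$ in~$\Gamma$ is $D_{i+t}(q)$;
\item[(b)] a path of~$\Gamma_C$ from $(p,t)$ to $(q,t')$ has length at least
  $\delta_C(p,q)-(t'-t)$;
\item[(c)] in~$\Gamma_C$, the distances from $s$ to $(q,t-1)$ and to $(q,t)$
  differ by at most~$1$.
\end{enumerate}
\end{claim}

\begin{proofsketch}
Paths correspond to alignments. We can merge two consecutive layers of a path by
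dropping a vertical edge or by making a diagonal edge horizontal, which costs at
most~$1$.
\end{proofsketch}

\paragraph*{Reduced distances.}
During the epoch $w_{e+1}\cdots w_{e+E}$, we keep the snapshot $\pi=D_e$ in an
ordinary array, and we use it as a potential in the sense of
Johnson~\cite{johnson}. The \emph{reduced length} of an edge from $(p,t)$ to
$(q,t')$ is its length plus $\pi(p)-\pi(q)$. That of an edge from $s$ to $(q,t)$
is its length minus~$\pi(q)$. Thus, the \emph{reduced distance} from $s$ to
$(q,t)$ is the distance minus~$\pi(q)$. Keeping small packed differences from
values that are refreshed periodically is also the idea behind Dietz's structure
for partial sums~\cite{dietz}.

\begin{claim}
\label{clm:range}
For every block of the epoch, all reduced distances from~$s$ in~$\Gamma$ and in
the graphs~$\Gamma_C$ lie between $-E$ and~$E$.
\end{claim}

\begin{proof}
Claim~\ref{clm:align}, applied to the root cluster, gives
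$|D_j(q)-D_{j-1}(q)|\leq 1$ for all $j$ and~$q$. The distance from $s$ to
$(q,t)$ in~$\Gamma_C$ is at least $D_{i+t}(q)\geq\pi(q)-E$. Following vertical
edges, it is at most $D_i(q)+t\leq\pi(q)+(i-e)+t\leq\pi(q)+E$. The case
of~$\Gamma$ is that of the root cluster.
\end{proof}

We encode $U_C$ and $A_C$ by giving, for each boundary state, the reduced
distance in layer~$0$ and the $\ell$ successive differences. By
Claims~\ref{clm:align}(c) and~\ref{clm:range}, this takes $O(\log\lambda+\ell)$
bits. The \emph{offsets} of a base cluster at position~$i$ are the numbers
$D_i(q)-\pi(q)$ for the at most $2k+4$ states $q$ touched by its nodes. They
take $O(k\log\lambda)$ bits, and we store them in one word.

\paragraph*{Tabulation.}
Reduced lengths depend on~$\pi$, which is too large to index a table. To isolate
the part of~$\pi$ that matters, we group the edges of~$\Lambda_C$ that do not
leave~$s$ into \emph{links}. A link goes from a state $p$ to a state~$q$, its
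edges go from copies of~$p$ to copies of~$q$, and it has a
\emph{nominal length}~$\delta$:
\begin{itemize}
\item In a base cluster, the horizontal and diagonal edges of each transition
  form a link, with $\delta=0$ for an $\epsilon$-transition and $\delta=1$
  otherwise. The vertical edges of each state form a link with $\delta=0$.
\item In any other cluster, there is a link for each part $C'$ and each pair
  $(p,q)$ of boundary states of~$C'$ such that $\delta=\delta_{C'}(p,q)$ is
  finite. It consists of the corresponding edges given by~$M_{C'}$.
\end{itemize}
By Claim~\ref{clm:align}(b), the pairs with infinite $\delta_{C'}(p,q)$ give no
edges. The \emph{slack} of a link is $\delta+\pi(p)-\pi(q)$. It is nonnegative,
because extending a word by $\delta$ letters increases an edit distance by at
most~$\delta$. The \emph{signature} of~$C$ lists the slacks of its links, where
every slack above $3E$ is replaced by~$\infty$. It takes $O(k\log\lambda)$ bits,
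and it does not change during an epoch.

\begin{proposition}
\label{prp:tabapprox}
If $\gamma$ is small enough, we can build in time and space $O(mn^\eta)$ tables
with the following property. Let $u=w_{i+1}\cdots w_{i+\ell}$ be a block, and
let $C$ be a clean cluster. Given $\bar u$, $C$, and the signature of~$C$, we can
get in time $O(1)$, with all vectors in encoded form:
\begin{enumerate}
\item[(a)] a pointer to~$M_C$;
\item[(b)] if $C$ is not a base cluster: $U_C$ from the vectors $U_{C'}$ of its
  parts; and the vectors $A_{C'}$ of its parts from the same input and~$A_C$;
\item[(c)] if $C$ is a base cluster: $U_C$ from its offsets at position~$i$; and
  its offsets at position $i+\ell$ from the same input and~$A_C$.
\end{enumerate}
\end{proposition}

\begin{proofsketch}
A path from~$s$ through a link of slack above $3E$ has reduced length above~$E$,
so by Claim~\ref{clm:range} it is not a shortest path. The reduced lengths on
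the other links are determined by $\bar u$, $C$, and the signature.
\end{proofsketch}

\paragraph*{The algorithm.}
We build the hierarchy, the tables, and~$D_0$; the tables also give the nominal
lengths. At the start of an epoch, we set $\pi$ to the current vector~$D_e$.
Except in the first epoch, we recover this vector by adding the offsets of the
base clusters to the previous snapshot. We then set all offsets to~$0$ and
compute all signatures. There are $O(m)$ offsets and links in total, so this
takes time $O(m)$.

For each block~$u$, we compute its skeleton, mark the dirty clusters, and
perform the upward and downward passes on the whole hierarchy. A clean cluster
is treated by Proposition~\ref{prp:tabapprox}. For a dirty cluster, we decode
its inputs using~$\pi$, apply the direct method, and encode its outputs, in time
$O(\lambda^6)$. As before, the matrices of its parts come from the tables or
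from the current pass. By Lemma~\ref{lem:local} and Claim~\ref{clm:align}(a),
each base cluster ends up with its correct offsets at position $i+\ell$, and the
vector of the root cluster gives the answers $D_{i+t}(\qf)$ for
$0\leq t\leq\ell$.

By Proposition~\ref{prp:hierarchy} and Claim~\ref{clm:dirty}, a block takes time
$O(\ell+m/k+\ell m/\lambda^2)$. There are $O(n/\ell)$ blocks and
$O(n/(\ell\lambda))$ epochs, so the total time, with the preprocessing, is
\[
  O\!\left(n+\frac{nm}{k\ell}\right)
  \;=\;O\!\left(n+\frac{nm\cdot\log\log n\cdot\log(f+2)}{\log^2 n}\right).
\]
We have $\log(f+2)=O(\log\log n)$ in general, and $f=O(1)$ if $R$ uses $O(1)$
distinct letters. This proves Theorem~\ref{thm:approx}.

\section{Conclusions and Future Work}
\label{sec:conclusion}

We have shown that two logarithmic factors can be saved for regular expression
matching over any alphabet, and that the same holds for approximate matching up
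to a factor $(\log\log n)^2$. Both algorithms treat the parse tree as a fixed
tree that is relabeled by each block of the text. We close with three questions.

\paragraph*{Linear space.}
Our tables are specific to the expression, and they take $n^{\Omega(1)}$ words
per cluster. When $m$ is close to~$n$ and only linear space is allowed, our
results do not improve on~\cite{bt}. We do not know whether the exponent~$2$ can
be reached in that setting.

\paragraph*{Wildcards and doubly logarithmic factors.}
Suppose that a leaf may be a wildcard matching every letter. The edges of such a
leaf do not depend on the block, so Section~\ref{sec:approx} applies unchanged.
By contrast, Section~\ref{sec:exact} relies on the fact that most letters match
few leaves. It would be interesting to remove the factors $\log\log n$ for
wildcards, and for approximate matching in general.

\paragraph*{Beyond two logarithms.}
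A set of states can take $\Theta(m/\log n)$ words, and a table indexed by blocks
can only advance by $O(\log n)$ letters. Saving more than $\log^2 n$ thus seems
to need a different method. The conditional lower bounds of~\cite{ab} leave room
for one.

\appendix

\section{Proofs for Section~\ref{sec:clusters} (Hierarchies of Clusters)}

\begin{proof}[Proof of Claim~\ref{clm:saturated}]
We start from the partition into singletons. Each cluster stores its size, a
linked list of its nodes, and pointers to its at most three neighbors in the
tree of clusters. Testing and performing a merge then take time $O(1)$. We keep
a worklist, which initially holds all clusters. When we extract a cluster that
still exists, we test whether it can be merged with a neighbor. If so, we
perform one such merge and add the result to the worklist. There are fewer than
$N$ merges, so this takes time $O(N)$.

Whether two clusters can be merged depends only on their sets of nodes. Consider
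two adjacent clusters of the final partition. Both existed when the more recent
one was extracted, and that cluster was not merged. So they cannot be merged,
and the clustering is saturated.

The count follows the argument of~\cite{abjp}. Call a cluster \emph{thin} if it
has at most one hole. If a thin cluster $C$ has a parent~$C'$, then $C\cup C'$
has at most two holes, because the top of~$C$ is no longer a hole. By
saturation, $|C|+|C'|>k$. We sum this inequality over all such~$C$. Each cluster
occurs at most once as~$C$ and at most twice as~$C'$, so there are at most
$3N/k$ terms, and at most $1+3N/k$ thin clusters. A tree has fewer nodes with
two children than leaves, and the leaves of the tree of clusters are thin. So
there are at most $2+6N/k$ clusters. If $N\leq k$, then $|C|+|C'|>k$ is
impossible. In that case no leaf of the tree of clusters has a parent, so there
is only one cluster.
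\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:hierarchy}]
By induction on~$j$, the clusters of level~$j$ are connected in~$R$, and the
edges of their tree of clusters are the edges of~$R$ between distinct clusters.
Hence the holes of a cluster of level $j+1$ in that tree correspond one-to-one
to its holes in~$R$, and there are at most two. Moreover, its top is the top of
one of its parts, and each of its holes is a hole of one of its parts.

Let $N_j$ be the number of clusters of level~$j$. The bound on~$N_0$ is given by
Claim~\ref{clm:saturated}. By the same claim, $N_{j+1}=1$ if $2\leq N_j\leq 24$,
and $N_{j+1}\leq 2+N_j/4$ if $N_j>24$. In both cases $N_{j+1}\leq N_j/2$. So
$N_j\leq N_0/2^j$, which gives the total number of clusters and the running
time. Finally, a family with at most $z$ clusters per level has size at most
\[
  \sum_{j\geq 0}\min(z,\,N_0/2^j)\;\leq\;\sum_{j\geq 0}\sqrt{zN_0}\;2^{-j/2}
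  \;\leq\;4\sqrt{zN_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We first observe the following, for any cluster~$C$:
\begin{quote}
($\ast$) A state touched both by a node of~$C$ and by a node outside~$C$ is a
boundary state of~$C$.
\end{quote}
Indeed, the states of a node $v$ are touched only by $v$ and by its parent. If
exactly one of these two nodes is in~$C$, then $v$ is the top of~$C$ or a hole
of~$C$. Note also that every boundary state of~$C$ is touched by a node of~$C$.

For~(a), there is nothing to prove if $C$ is a base cluster. Otherwise, each
edge of~$\Lambda_C$ stands for a path of the same length in~$\Gamma_C$.
Conversely, take a nonempty path of~$\Gamma_C$ between two vertices
of~$\Lambda_C$, and cut it into maximal subpaths whose edges are owned by a
single part. Let $x\neq s$ be an end of a subpath owned by the part~$C'$. If $x$
is shared with another subpath, then its state is also touched by another part.
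If $x$ is an end of the whole path, then it is a boundary vertex of~$C'$ or of
another part. In all cases, $x$ is a boundary vertex of~$C'$, using~($\ast$). So
$M_{C'}$ or $U_{C'}$ gives an edge of~$\Lambda_C$ that has the same ends as the
subpath and is no longer.

For~(b), each edge of~$\Gamma_C^+$ stands for a path of the same length
in~$\Gamma$. Conversely, take a path of~$\Gamma$ from $s$ to a vertex $x$
of~$\Gamma_C$. If all its edges are owned by nodes of~$C$, it is a path
of~$\Gamma_C^+$. Otherwise, let $y$ be the head of its last edge owned by a node
outside~$C$. The state of~$y$ is also touched by a node of~$C$, because either
$y=x$ or the next edge is owned by a node of~$C$. By~($\ast$), $y$ is a boundary
vertex of~$C$. Replacing the portion from $s$ to~$y$ with the edge given
by~$A_C$ yields a path of~$\Gamma_C^+$ that is no longer. This proves the
statement for~$\Gamma_C^+$. The added edges can only be used as the first edge
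of a path, and their heads are vertices of~$\Lambda_C$, so the statement
for~$\Lambda_C^+$ follows by~(a).
\end{proof}

\section{Proofs for Section~\ref{sec:exact} (Exact Matching)}

\begin{proof}[Proof of Proposition~\ref{prp:tabexact}]
We enumerate the fewer than $2^{2k+1}$ skeletons of weight at most~$2k$. For
each skeleton~$\bar u$, we consider the layered graph defined from~$\bar u$ in
place of~$u$, leaving the edges from~$s$ unspecified. For every block $u$ with
this skeleton and every cluster $C$ clean for~$u$, the two graphs agree on the
edges owned by nodes of~$C$ that do not leave~$s$. We treat the clusters by
increasing level.

For~(a), we compute $M_C$ by the direct method, ignoring~$s$.

For~(b), we enumerate all values of the at most $25$ input vectors, each of
which has at most $12k$ bits. Together with the matrices of the parts, they
specify $\Lambda_C$ and~$\Lambda_C^+$. We store the outputs found by a search in
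these graphs. They are correct by Lemma~\ref{lem:local}.

For~(c), we enumerate all values of $P_i\cap C$, which has at most $k$ bits
because $C$ is light, and all values of~$A_C$. If $C$ is a base cluster, they
specify $\Gamma_C$ and~$\Gamma_C^+$. A search in~$\Gamma_C$ gives~$U_C$. By
Lemma~\ref{lem:local}(b), the set $P_{i+\ell}\cap C$ consists of the leaves
$v\in C$ labeled~$\bar u_\ell$ such that $(\out(v),\ell)$ is reachable from~$s$
in~$\Gamma_C^+$. If $C$ is not a base cluster, then its parts are light, and
their tables are already built. We distribute the bits of $P_i\cap C$ among the
parts, using the intervals of leaves described in Section~\ref{sec:exact}. We
look up their vectors~$U_{C'}$, get $U_C$ and the vectors $A_{C'}$ from~(b),
look up the sets $P_{i+\ell}\cap C'$, and take their union, which has at most
$k$ bits. By induction on the level, this is correct for every input that comes
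from an actual block. Entries for other inputs are never used by the algorithm.

There are $O(m)$ clusters and $2^{O(k)}$ entries per cluster, where the constant
in the exponent is absolute. Each entry takes time $\lambda^{O(1)}$. For
$\gamma$ small enough, the total is $O(mn^\eta)$, and all indices and outputs
fit in $O(1)$ words.
\end{proof}

\section{Proofs for Section~\ref{sec:approx} (Approximate Matching)}

\begin{proof}[Proof of Claim~\ref{clm:align}]
For~(a), consider the same graph built for the whole text, without~$s$. Its
paths from $(\qi,0)$ to $(q,j)$ correspond to the alignments of $w_1\cdots w_j$
with the paths of the automaton from $\qi$ to~$q$. Indeed, a vertical edge
deletes a letter of the text, a horizontal edge inserts a letter or follows an
$\epsilon$-transition, and a diagonal edge matches or substitutes a letter. The
length of the path is the number of edits, so the distance is $D_j(q)$. Every
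such path to layer $i+t$ goes through layer~$i$, and the edges leaving~$s$
in~$\Gamma$ carry exactly the distances to that layer. This gives~(a).

For~(b), project the path on the automaton, dropping its vertical edges. We get
a path from $p$ to~$q$ using transitions owned by nodes of~$C$. Each of its
letters comes from a horizontal edge of length~$1$ or from one of the at most
$t'-t$ diagonal edges. So $\delta_C(p,q)$ is at most the length of the path plus
$t'-t$.

For~(c), the vertical edge from $(q,t-1)$ to $(q,t)$ is in~$\Gamma_C$, which
gives one inequality. For the other, a path of~$\Gamma_C$ from $s$ to $(q,t)$
has exactly one edge from layer $t-1$ to layer~$t$. We remove this edge if it is
vertical, and we replace it by the horizontal edge of the same transition in
layer $t-1$ if it is diagonal. The subsequent edges are horizontal, and we move
them to layer $t-1$. We get a path of~$\Gamma_C$ to $(q,t-1)$ which is longer by
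at most~$1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:tabapprox}]
There are $(f+1)^\ell\leq 2^{\gamma\lambda}$ skeletons, which we identify with
integers written in base $f+1$. For each of them we compute all matrices $M_C$
by the direct method, using the skeleton in place of the block and ignoring~$s$.
They are correct for clean clusters, which gives~(a).

Now fix a block $u$ and a clean cluster~$C$. All outputs in (b) and~(c) are
reduced distances from~$s$ in $\Lambda_C$ or~$\Lambda_C^+$, by
Lemma~\ref{lem:local} and Claim~\ref{clm:align}(a). By Lemma~\ref{lem:local} and
Claim~\ref{clm:range}, every vertex of these two graphs other than~$s$ is at
reduced distance at most~$E$ from~$s$, and every edge leaving~$s$ has reduced
length at least~$-E$.

Consider any other edge, of length~$d$, from layer $t$ to layer~$t'$, in a link
of nominal length~$\delta$ and slack~$\sigma$. We have $d\geq\delta-(t'-t)$: this
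holds by inspection in a base cluster, and by Claim~\ref{clm:align}(b) applied
to a part otherwise. So the reduced length of the edge is
\begin{equation}
\label{eq:reduced}
  (d-\delta)+\sigma\;\geq\;\sigma-(t'-t).
\end{equation}
Slacks are nonnegative, and the terms $t'-t$ sum to at most~$\ell$ along a path.
Thus, a path from~$s$ that uses a link of slack above $3E$ has reduced length
more than $-E+3E-\ell\geq E$, and it is not a shortest path. We can therefore
delete all such links without changing any distance from~$s$.

In the remaining graphs, the reduced lengths of the edges leaving~$s$ are given
by the encoded input. The other reduced lengths are given by the left-hand side
of~\eqref{eq:reduced}, where $d-\delta$ is determined by $\bar u$ and~$C$
because $C$ is clean, and $\sigma$ is listed in the signature. So the outputs
are a function of $\bar u$, $C$, the signature, and the input.

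We fill the tables by running the Floyd--Warshall algorithm on these graphs, for
every skeleton, every cluster, every signature with entries in
$\{0,\dots,3E,\infty\}$, and every input. There is no negative cycle, because a
cycle stays within one layer, where reduced lengths are nonnegative
by~\eqref{eq:reduced}. If the result cannot be encoded, then the combination
never arises, and we store an arbitrary value. The skeleton, the signature, and
the input take $O(\gamma\lambda+k\log\lambda+\ell)=O(\gamma\lambda)$ bits in
total, with an absolute constant. Each entry takes time $\lambda^{O(1)}$. For
$\gamma$ small enough, the total over the $O(m)$ clusters is $O(mn^\eta)$, and
all indices and outputs fit in $O(1)$ words.
\end{proof}

\end{document}
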